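\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\Q{\mathcal{Q}}
\newcommand\fr{\mathfrak}
\newcommand\g{\fr g}
\newcommand\h{\fr h}
\newcommand\m{\fr m}
\newcommand\n{\fr n}
\newcommand\p{\fr p}
\newcommand\q{\fr q}
\newcommand\s{\fr s}
\newcommand\f{\fr f}
\newcommand\z{\fr z}
\newcommand\fb{\fr b}
\newcommand\fc{\fr c}
\newcommand\fk{\fr k}
\newcommand\fl{\fr l}
\newcommand\ft{\fr t}
\newcommand\ii{\fr i}
\newcommand\jj{\fr j}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Aut{Aut}

\begin{document}
\title[Compact homogeneous hypercomplex manifolds]{Compact homogeneous hypercomplex manifolds are Joyce spaces}
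\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a compact hypercomplex manifold on which some Lie group acts transitively by automorphisms is obtained by Joyce's construction. The group need not be compact and no invariant metric is assumed. The compactness of the manifold can be replaced by the finiteness of an invariant volume. We also compute the automorphism algebras of these manifolds and classify them up to isomorphism.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a connected manifold. Two anticommuting integrable complex structures $I,J$ on $M$ form a hypercomplex structure. They generate a sphere $\Q=\{aI+bJ+cIJ:\ a^2+b^2+c^2=1\}$ of integrable complex structures, and we use $\Q$ also as a name for the structure. An \emph{automorphism} is a diffeomorphism preserving each element of $\Q$. Automorphisms preserve the Obata connection \cite{Ob}, so they form a Lie group $\Aut(M,\Q)$. We call $M$ \emph{homogeneous} if this group is transitive.

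Left invariant hypercomplex structures on compact Lie groups were found in \cite{SSTV}. Joyce \cite{Joyce} gave a construction on coset spaces of compact Lie groups, which we recall in section \ref{Jcon}; we call the resulting manifolds \emph{Joyce spaces}. It is natural to ask whether there are other compact homogeneous examples. Bedulli, Gori and Podest\`a \cite{BGP} proved that there are none if the transitive group is compact and preserves a naturally reductive hyper-Hermitian metric. They also showed that such a group, when semisimple, has only factors of type $A$. Dimitrov and Tsanov \cite{DT1,DT2} then removed the hypothesis on the metric. Their classification, which underlies the recent work \cite{BM} on invariant HKT metrics, still requires a compact group. The introduction of \cite{DT2} points out that compact spaces arising from noncompact groups, such as quotients by uniform lattices, remain unclassified.

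For a single complex structure the compactness of the group is a real restriction. The Iwasawa manifold and the compact quotients of $SL(2,\C)$ by lattices are homogeneous, but not under a compact group. Our main result says that nothing of this kind happens in hypercomplex geometry.

\begin{theorem}\label{Main}
Let $G$ be a connected Lie group acting transitively and almost effectively on a hypercomplex manifold $(M,\Q)$ by automorphisms. Suppose that $M$ is compact, or that it carries a finite $G$-invariant measure. Then
\begin{enumerate}
\item $M$ is compact, some compact connected group $K$ of automorphisms is transitive on $M$, and for every such $K$ the structure $\Q$ is given by Joyce's construction applied to $K$;
\item $\g$ is reductive, and each of its simple ideals is compact or isomorphic to $\fr{sl}(n,\HH)$ with $n\geq2$;
\item if $G$ is semisimple, each simple ideal of $\g$ is $\fr{su}(m)$ with $m\geq 3$ or $\fr{sl}(n,\HH)$ with $n\geq 2$. In this case the universal cover of $M$ is, as a homogeneous space, a product of Stiefel manifolds $SU(m)/SU(m-2k)$, $0<2k<m$, and of spaces $\HH^n\setminus\{0\}$.
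\end{enumerate}
\end{theorem}

Thus a compact homogeneous hypercomplex manifold is a torus bundle over a flag manifold, and its fundamental group is abelian. We will also see that if $\Gamma\subset G$ is a lattice, uniform or not, and $G/\Gamma$ has a $G$-invariant hypercomplex structure, then $\g$ is a compact Lie algebra. For compact $G$ the theorem is due to Dimitrov and Tsanov. We include a short cohomological proof of that case, because the remaining arguments depend on it. The examples in section \ref{sharp} show that the homogeneity assumption cannot be weakened in several natural ways.

The next result completes the classification. A Joyce space $K/L$ is built from commuting subalgebras $\s_1,\dots,\s_k\cong\fr{su}(2)$ of $\fk$ whose centralizer $\fb$ contains $\fl$.

\begin{theorem}\label{AutThm}
\begin{enumerate}
\item Let $M=K/L$ be a Joyce space, with $K$ almost effective. The Lie algebra of $\Aut(M,\Q)$ is the direct sum of an abelian ideal of dimension $\dim\fb-\dim\fl$ and a semisimple ideal. The latter is obtained from $[\fk,\fk]$ by replacing with $\fr{sl}(n,\HH)$ every simple ideal $\fr{sp}(n)$, $n\ge2$, that contains exactly one of the $\s_j$.
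\item The isomorphism classes of compact homogeneous hypercomplex manifolds are in bijection with the equivalence classes of the Joyce data defined in section \ref{Jcon}.
\end{enumerate}
\end{theorem}

For group manifolds this may be compared with the twistorial deformation theory of \cite{PP}. Finally we observe that the metric hypothesis of \cite{BGP} always holds once the group is suitably chosen.

\begin{proposition}\label{natred}
Every compact homogeneous hypercomplex manifold has a hyper-Hermitian metric that is naturally reductive with respect to a maximal compact subgroup of $\Aut(M,\Q)^o$.
\end{proposition}

The metric we use is essentially one of those shown in \cite{BM} to have parallel Bismut torsion and curvature, and the argument is that of D'Atri and Ziller \cite{DZ}.

\smallskip
{\sc Notation}. The Lie algebra of a group is denoted by the corresponding gothic letter, and the identity component by a superscript $o$. A bar denotes the conjugation of $\g^\C$ with respect to $\g$. On a compact Lie algebra we fix an invariant scalar product $\langle\,,\rangle$.

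\section{Preliminaries}
\subsection{Invariant complex structures}\label{ics}
In this subsection $G$ is a connected Lie group and $M=G/L$ satisfies
\begin{equation}\tag{$*$}\label{fin}
\text{$M$ is compact or carries a finite $G$-invariant measure.}
\end{equation}

\begin{lemma}\label{orbit}
Let $W$ be a finite dimensional real representation of $G$, and let $w\in\PP(W)$ be fixed by $L$. Then $G/G_w$ is compact.
\end{lemma}
\begin{proof}
This is clear if $M$ is compact. In the other case we may assume that the orbit of $w$ spans $W$. Push the invariant measure forward to $\PP(W)$. Every proper projective subspace has measure zero, since its preimage is a proper analytic subset of $M$. By Furstenberg's lemma \cite[Cor.~3.2.2]{Zi}, the stabilizer in $PGL(W)$ of a finite measure with this property is compact. Hence $G/G_w$ has an invariant Riemannian metric. Its volume is finite, by uniqueness of the invariant measure. A homogeneous Riemannian manifold of finite volume is compact.
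\end{proof}

Let $I$ be an invariant complex structure on $M$. Put $V=\g/\fl$, and let $\q\subset\g^\C$ be the preimage of the $(-i)$-eigenspace $V^{0,1}$ of $I$. It is a subalgebra, namely the isotropy algebra for the action of $\g^\C$ by holomorphic vector fields, and
\[
\q+\bar\q=\g+\q=\g^\C,\qquad \q\cap\bar\q=\fl^\C,\qquad \g\cap\q=\fl .
\]
Let $\p$ be the normalizer of $\q$ in $\g^\C$ and $C\supset L$ the normalizer of $\q$ in $G$, so that $\fc=\g\cap\p$. The map $\pi:M\to F=G/C$ is the \emph{Tits fibration}. For compact $M$ the following lemma is classical \cite{Ti,BR,Ak}. A subalgebra is called parabolic if it contains a maximal solvable subalgebra; it then contains the radical.

\begin{lemma}\label{Tits}
\begin{itemize}
\item[(i)] The subalgebra $\p$ is parabolic, $F$ is the corresponding flag manifold, $\pi$ is holomorphic and $C$ is connected.
\item[(ii)] $C/L$ satisfies \eqref{fin}, the real Lie algebras $\fc/\fl$ and $\p/\q$ are isomorphic, and every element of $\p$ acts on $\p/\q$ with trace zero.
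\end{itemize}
\end{lemma}
\begin{proof}
(i) The adjoint group $\widehat G$ of $\g^\C$ acts on the Grassmannian of complex subspaces of $\g^\C$. Since $\g+\p=\g^\C$, the $G$-orbit of $\q$ is open in its $\widehat G$-orbit. It is compact by Lemma \ref{orbit}, applied to the top real exterior power of $\q$, so the two orbits coincide. Thus $F$ is a projective variety, and every connected solvable subgroup of $\widehat G$ has a fixed point in it. Hence $\p$ is parabolic. The map $\pi$ is holomorphic because $\q\subset\p$, and $C$ is connected because $F$ is simply connected.

(ii) The first claim is clear if $M$ is compact, and is \cite[Lemma 1.6]{Ra} otherwise. The group $C$ normalizes $\fl=\g\cap\q$. So $L/L^o$ is a lattice in the group $C/L^o$, which is therefore unimodular. The inclusion induces $\fc/\fl\cong\p/\q$, because $\g+\q=\g^\C$. It follows that the complex linear form $X\mapsto{\rm tr}\,\ad_{\p/\q}X$ has zero real part, so it vanishes.
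\end{proof}

We need two known results on flag manifolds. Part (a) is due to Onishchik (\cite{On}, \cite[\S3.3]{Ak}) and part (b) to Wolf \cite{Wo}.

\begin{theorem}\label{OW}
Let $\s$ be a real Lie algebra with $\s^\C$ simple, and let $F$ be a flag manifold of $\s^\C$ of positive dimension.
\begin{itemize}
\item[(a)] The algebra $\fr{aut}(F)$ of holomorphic vector fields on $F$ is simple. It equals $\s^\C$, except in three cases:
\begin{itemize}
\item[--] type $C_n$, $n\geq 2$, with $F=\C\PP^{2n-1}$, where $\fr{aut}(F)=\fr{sl}(2n,\C)$;
\item[--] type $B_{n-1}$, $n\ge4$, with $F=SO(2n-1)/U(n-1)=SO(2n)/U(n)$;
\item[--] type $G_2$, with $F$ the five dimensional quadric.
\end{itemize}
For a product of such manifolds, $\fr{aut}$ is the direct sum of the algebras of the factors.
\item[(b)] If $\s$ is noncompact and its adjoint group is transitive on $F$, then either $\s=\fr{sl}(n,\HH)$ and $F=\C\PP^{2n-1}$, $n\ge2$, or $\s=\fr{so}(2n-1,1)$ and $F=SO(2n)/U(n)$, $n\geq4$.
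\end{itemize}
\end{theorem}

\begin{lemma}\label{ideal}
Let $\p\subset\s^\C$ be parabolic. Suppose that $\s$ is compact, or that $\s$ and $\p$ are as in Theorem \ref{OW}(b). If $\q$ is an ideal of $\p$ with $\q+\bar\q=\s^\C$, then $[\p,\p]\subset\q$.
\end{lemma}
\begin{proof}
If $\s$ is compact, $\p$ contains a maximal abelian subalgebra of $\s$, and conjugation exchanges opposite root spaces. Since $\q$ is stable under this subalgebra, it contains at least one of any two opposite root spaces. If both lie in $\p$, the ideal $\q$ contains the copy of $\fr{sl}(2,\C)$ that they generate. So $\q$ contains all the root spaces of $\p$, and these generate $[\p,\p]$.

In the two noncompact cases $\p=\fr{gl}(r,\C)\ltimes\fr u$, with $r=2n-1$ and $r=n$ respectively, and $\fr u$ is a nontrivial irreducible $\fr{sl}(r,\C)$-module. The radical of $\p$ has dimension $2n$ and $1+n(n-1)/2$ respectively. This is less than $\frac12\dim\s$, so $\q$ is not contained in the radical. Hence $\q$ contains $\fr{sl}(r,\C)$, and therefore also $\fr u$.
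\end{proof}

When $G=K$ is compact we recover Wang's description \cite{Wa}, for which we keep the notation of \cite{BGP}. By Lemma \ref{ideal} we have $[\fc,\fc]\subset\fl$. So there is an orthogonal decomposition
\[
\fk=\fl\oplus\m,\qquad \m=\ft\oplus\n,\qquad\fc=\fl\oplus\ft,
\]
with $\ft$ central in $\fc$. Choose a maximal abelian subalgebra $\h=\ft_\fl\oplus\ft$ of $\fk$, with $\ft_\fl\subset\fl$. Let $R$ be the root system and $H_\alpha$ the coroots. Choose root vectors with $[E_\alpha,E_{-\alpha}]=H_\alpha$ and $\overline{E_\alpha}=-E_{-\alpha}$. Order $R$ so that the negative root spaces lie in $\p$. Then the root system $R_\fl$ of $\fc$ is spanned by simple roots, the spaces $\ft$ and $\n$ are $I$-invariant, and
\[
\q=\fl^\C\oplus\ft^{0,1}\oplus\n^{0,1},\qquad
\n^{0,1}=\bigoplus_{\alpha\in R_\n^+}\C E_{-\alpha},\qquad R_\n^+=R^+\setminus R_\fl .
\]

\subsection{Invariant hypercomplex structures}
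Let $G$ preserve a hypercomplex structure on $G/L$. Each $I\in\Q$ gives objects $\q_I,\p_I,C_I$ as above, and $\bar\p_I=\p_{-I}$. Fix an anticommuting pair $I,J$ and put $\q=\q_I$. Then $V^\C=V^{0,1}\oplus JV^{0,1}$. The $(-i)$-eigenspaces of the elements of $\Q\setminus\{-I\}$ are the graphs
\begin{equation}\label{graph}
\{v+\lambda Jv:\ v\in V^{0,1}\},\qquad\lambda\in\C ;
\end{equation}
the structure $aI+bJ+cIJ$ corresponds to $\lambda=i(b+ic)/(1+a)$.

Regard $J$ as a map from $\q$ to the $\q$-module $\g^\C/\q$. The preimages in $\g^\C$ of the spaces \eqref{graph} are subalgebras. Differentiating this condition at $\lambda=0$, we find that $J$ is a cocycle:
\begin{equation}\label{cocycle}
J[X,Y]=X\cdot JY-Y\cdot JX,\qquad X,Y\in\q .
\end{equation}

\begin{lemma}\label{lin}
\begin{itemize}
\item[(i)] An element of $\g^\C$ that lies in $\p_I$ for three distinct $I\in\Q$ lies in $\p_I$ for all $I\in\Q$.
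\item[(ii)] A real bilinear map $\beta$ between spaces with linear hypercomplex structures is zero if it commutes with $I$ and $J$ in each variable.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Two distinct subalgebras $\q_I$ intersect in $\fl^\C$. So the element normalizes $\fl^\C$ and acts on $V^\C$. The condition that an endomorphism preserve \eqref{graph} is polynomial of degree at most two in $\lambda$. We may choose the parametrization so that the three given structures correspond to finite values of $\lambda$. The condition then holds for all $\lambda\in\C$, and by continuity on all of $\Q$.

(ii) We have $IJ\beta(x,y)=\beta(Ix,Jy)=JI\beta(x,y)$.
\end{proof}

\subsection{The Joyce construction}\label{Jcon}
Let $K$ be a compact connected Lie group, with a maximal abelian subalgebra $\h\subset\fk$ and an ordered root system $R$. Put $R_0=R$. For $j=1,\dots,k$, where $k\geq0$, let $\theta_j$ be the highest root of an irreducible component of $R_{j-1}$, and set
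\[
R_j=\{\alpha\in R_{j-1}:\alpha(H_{\theta_j})=0\},\qquad
\Phi_j=\{\alpha\in R_{j-1}:\alpha(H_{\theta_j})=1\}.
\]
We will use the following standard properties of highest roots. The system $R_j$ is spanned by simple roots. The set $R_{j-1}$ is the disjoint union of $R_j$, $\Phi_j$, $-\Phi_j$ and $\{\pm\theta_j\}$. Moreover $\theta_j-\Phi_j=\Phi_j\subset R^+$, and $[E_{\pm\theta_j},E_\alpha]=0$ for $\alpha\in R_j$.

The elements
\[
a_j=iH_{\theta_j},\qquad b_j=E_{\theta_j}-E_{-\theta_j},\qquad c_j=i(E_{\theta_j}+E_{-\theta_j})
\]
span a subalgebra $\s_j\cong\fr{su}(2)$. Let $\f_j\subset\fk$ be the real form of the sum of the root spaces of $\pm\Phi_j$. Let $C$ be the connected subgroup whose Lie algebra contains $\h$ and has root system $R_k$. Let $B\subset C$ consist of the elements that centralize all the $\s_j$. Then
\[
\fk=\fb\oplus\bigoplus_{j=1}^k\s_j\oplus\bigoplus_{j=1}^k\f_j .
\]
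Take a closed subgroup $L$ with $[C,C]\subset L\subset B$, and put $\z=\fb\cap\fl^\perp$. Suppose we are given a decomposition
\[
\z=\R u_1\oplus\dots\oplus\R u_k\oplus\tilde\ft
\]
and a linear hypercomplex structure on $\tilde\ft$. No orthogonality is required here. Extend $I$ and $J$ to $\m=\fl^\perp$ as follows.
\begin{itemize}
\item On $\f_j$ put $I=\ad(a_j)$ and $J=\ad(b_j)$.
\item Identify $\R u_j\oplus\s_j$ with $\HH$ by $(u_j,a_j,b_j,c_j)\mapsto(1,\mathbf i,\mathbf j,\mathbf k)$, and let $I,J$ be the left multiplications by $\mathbf i,\mathbf j$.
\end{itemize}
These endomorphisms commute with $\Ad(B)$, so they define invariant tensors on $K/L$. Joyce \cite{Joyce} proved that they are integrable. We call $K/L$ with this structure a \emph{Joyce space}.

The group $C$ is the one attached to $I$ in section \ref{ics}, and $R_\fl=R_k$. Conjugating $\h$ by the $SU(2)$ embedded diagonally in the factors $\s_j$, we get the same description for any other anticommuting pair in $\Q$. The compact abelian group $A=B/L$ acts on $K/L$ on the right by automorphisms. We also note:
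\begin{equation}\label{perp}
\begin{gathered}
\text{if a simple ideal of $\fk$ is not contained in $\fl$, then its highest root}\\
\text{is one of the $\theta_j$, and hence is orthogonal to $R_\fl$.}
\end{gathered}
\end{equation}

The same manifold may arise from several groups $K$, so we introduce a normal form. A \emph{Joyce datum} consists of:
\begin{itemize}
\item[(a)] a compact simply connected group $S$ with a maximal torus and an ordering, and a set $\Theta=\{\theta_1,\dots,\theta_k\}$ of roots, obtained as above and containing the highest root of each simple factor;
\item[(b)] a compact abelian Lie group $A$ and a homomorphism $\rho:B_S\to A$ with $\rho(B_S)A^o=A$, where $B_S\subset S$ is the group $B$ defined by $\Theta$;
\item[(c)] vectors $u_\theta$, $\theta\in\Theta$, and a subspace $\tilde\ft$ with a linear hypercomplex structure, such that $\fr a=\bigoplus_\theta\R u_\theta\oplus\tilde\ft$.
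\end{itemize}
The numbering of $\Theta$ is immaterial, since the component with highest root $\theta$ is spanned by the simple roots occurring in $\theta$. Two data are \emph{equivalent} if there are isomorphisms $S\to S'$ and $A\to A'$ matching all the above objects.

A datum defines a Joyce space $S\times_{B_S}A$. Here $K=S\times A^o$ acts almost effectively, $L=\{(x,\rho(x)^{-1}):x\in\rho^{-1}(A^o)\}$, and $B/L\cong A$. Conversely, let $K/L$ be a Joyce space with $K$ almost effective, and let $S$ be the universal cover of $[K,K]$. Then $K/L$ is a connected $S$-equivariant principal bundle over $K/B=S/B_S$, with group $A=B/L$. So it comes from a datum.

\section{Proof of the main results}
\subsection{Compact groups}
The following is the theorem of Dimitrov and Tsanov \cite{DT2}. As in \cite{SSTV,BGP}, we proceed by induction from the highest root. The role played there by the metric is taken here by \eqref{cocycle}.

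\begin{proposition}\label{cpt}
Let $K$ be a compact connected Lie group and $L$ a closed subgroup. Every invariant hypercomplex structure on $K/L$ is given by Joyce's construction.
\end{proposition}
\begin{proof}
We apply section \ref{ics} to $I$, and identify $\fk^\C/\q$ with $\m^{1,0}=\ft^{1,0}\oplus\n^{1,0}$. The space $\fr d=\q\cap\h^\C$ satisfies $\fr d+\bar{\fr d}=\h^\C$, so no nonzero element of the root lattice vanishes on it. Pick $H_0\in\fr d$ at which $0$ and the roots take pairwise distinct values. There is a vector $e=\sum_{\alpha\in R_\n^+}e_\alpha E_\alpha$ with $JH_0-[e,H_0]\in\ft^{1,0}$.

The map $\phi=J-\ad(e):\q\to\fk^\C/\q$ satisfies \eqref{cocycle}. The module $\ft^{1,0}=\p/\q$ is trivial under $\q$ and contains $\phi(H_0)$. Hence $\phi[H_0,X]=H_0\cdot\phi(X)$ for all $X\in\q$. Comparing the eigenvalues of $H_0$ gives $\phi(\n^{0,1})=0$ and $\phi(\ft^{0,1})\subset\ft^{1,0}$. That is,
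\begin{align}
JE_{-\alpha}&\equiv[e,E_{-\alpha}]\mod\q, &&\alpha\in R_\n^+,\label{J1}\\
JH&\equiv-\textstyle\sum_\alpha e_\alpha\,\alpha(H)E_\alpha\mod\ft^{1,0}, &&H\in\ft^{0,1}.\label{J2}
\end{align}

Suppose that $\theta_1,\dots,\theta_{j-1}$ have been chosen as in section \ref{Jcon}, in such a way that
\begin{equation}\label{ind}
R_\fl\subset R_{j-1},\qquad e-\sum_{h<j}E_{\theta_h}\in\bigoplus_{\alpha\in R_{j-1}}\C E_\alpha .
\end{equation}
For $j=1$ this is no condition. If $R_{j-1}\neq R_\fl$, let $\theta=\theta_j$ be the highest root of a component of $R_{j-1}$ not contained in $R_\fl$. Both systems are spanned by simple roots, so $\theta\in R_\n^+$.

The vectors $E_{\theta_h}$ with $h<j$ commute with $E_{-\theta}$. For $\alpha\in R_{j-1}$, the difference $\alpha-\theta$ is never a positive root. All negative root spaces lie in $\q$, so \eqref{J1} gives $JE_{-\theta}\equiv e_\theta H_\theta$ modulo $\q$. Thus $e_\theta\ne0$ and $JE_{-\theta}\in\ft^{1,0}$. Now $\Ad(L)$ commutes with $J$ and is trivial on $\ft$, because $L\subset C$ and $C$ is connected. Hence $L$ centralizes $E_{\pm\theta}$. In particular $R_\fl\subset R_j$ and $H_\theta\in\ft^\C$.

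Write $H_\theta=H'+H''$, where $H''=\frac12(H_\theta+iIH_\theta)\in\ft^{0,1}$ and $\overline{H'}=-H''$. We have $JE_{-\theta}=e_\theta H'$. Conjugating, we get $JE_\theta=\bar e_\theta H''$, that is, $\bar e_\theta JH''=-E_\theta$. Comparison with \eqref{J2} yields
\[
|e_\theta|^2\,\theta(H'')=1,\qquad e_\alpha\,\alpha(H'')=0\quad(\alpha\neq\theta).
\]
Roots are real on $H_\theta$ and on $IH_\theta$. Separating real and imaginary parts, we find $|e_\theta|=1$ and
\begin{equation}\label{supp}
e_\alpha\,\alpha(IH_\theta)=0\ \text{ for all }\alpha,\qquad e_\alpha\,\alpha(H_\theta)=0\ \text{ for }\alpha\ne\theta .
\end{equation}
Rescale $E_{\pm\theta}$ by unit complex numbers so that $e_\theta=1$. Then \eqref{ind} holds with $j+1$ in place of $j$.

The process ends with $R_k=R_\fl$ and $e=\sum_jE_{\theta_j}$, and we have shown that $[C,C]\subset L\subset B$. Put $u_j=-Ia_j\in\ft$. By \eqref{supp} all the $\theta_h$ vanish on $u_j$, so $u_j\in\z$. Moreover $Ib_j=c_j$ and $Jb_j=H''-H'=Ia_j=-u_j$. So the structure on $\R u_j\oplus\s_j$ is the required one.

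Let $\alpha\in\Phi_j$. The bracket $[E_{\theta_h},E_{-\alpha}]$ is zero for $h<j$. For $h>j$ it lies in the sum of the root spaces of $-\Phi_j$, hence in $\q$. So \eqref{J1} gives $JE_{-\alpha}=[E_{\theta_j},E_{-\alpha}]=[b_j,E_{-\alpha}]$. Also $IE_{-\alpha}=-iE_{-\alpha}=[a_j,E_{-\alpha}]$. This is the required structure on $\f_j$.

Finally let $\tilde\ft=\{X\in\ft:\theta_j(X)=\theta_j(IX)=0\text{ for all }j\}$. Since $\theta_h(Iu_j)=2i\delta_{hj}$, we have $\z=\bigoplus_j\R u_j\oplus\tilde\ft$. By \eqref{J2}, the $I$-invariant spaces $\tilde\ft$ and $\ft\cap J\ft$ have the same $(0,1)$-part. So they are equal, and $\tilde\ft$ is $J$-invariant.
\end{proof}

\subsection{Arbitrary groups}
The next proposition is the main step. It uses the Tits fibrations of all the elements of $\Q$ together.

\begin{proposition}\label{red}
Let $G$ and $M=G/L$ be as in Theorem \ref{Main}. Then $\g$ is reductive, and each of its simple ideals is compact or appears in Theorem \ref{OW}(b). For all but finitely many $I\in\Q$, the subalgebra $\p_I$ contains no simple ideal of $\g^\C$ and $[\p_I,\p_I]\subset\q_I$.
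\end{proposition}
\begin{proof}
Fix a Levi subalgebra of $\g$. Each $\p_I$ is the sum of the radical of $\g^\C$ and of parabolic subalgebras of the simple ideals of the complexified Levi subalgebra. By Lemma \ref{lin}(i), such a simple ideal lies either in every $\p_I$ or in at most two of them. Call $I$ \emph{regular} if $\p_I$ contains only the simple ideals of the first kind. All but finitely many $I$ are regular.

The sum of the radical and the simple ideals of the first kind is stable under conjugation, because $\bar\p_I=\p_{-I}$. So it equals $\ii^\C$ for an ideal $\ii$ of $\g$. We have
\[
\g=\g_s\ltimes\ii,\qquad \g_s=\bigoplus_\nu\g_\nu,\qquad \p_I=\bigoplus_\nu\p_\nu\oplus\ii^\C ,
\]
where the $\g_\nu$ are the remaining simple ideals of the Levi subalgebra and $\p_\nu=\p_I\cap\g_\nu^\C$. Put $\jj=[\g,\ii]$. We will prove that $\jj=0$. In Steps 1--3 we fix a regular $I$ and omit it from the notation.

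\smallskip
\emph{Step 1: each $\g_\nu$ is compact or appears in Theorem \ref{OW}(b).} The adjoint group of $\g_\nu$ is transitive on the factor $F_\nu$ of $F$ defined by $\p_\nu$. So it suffices to show that $\g_\nu^\C$ is simple.

Suppose instead that $\g_\nu^\C=\fr e\oplus\bar{\fr e}$, and fix a Borel subalgebra $\fb_0$ of $\fr e$. Since $G$ is transitive on $F$, we can choose the origin of $M$ so that $\p\supset\fb_0\oplus\bar\fb_0$. Then $\p\cap\fr e$ and $\bar\p\cap\fr e$ both contain $\fb_0$, and both are proper because $I$ is regular. Neither contains the lowest root space of $\fr e$, so they do not span $\fr e$. This contradicts $\p+\bar\p=\g^\C$.

\smallskip
\emph{Step 2: $[\p,\p]\subset\q+\jj^\C$.} The projection $\q_\nu$ of $\q$ to $\g_\nu^\C$ is an ideal of $\p_\nu$, and $\q_\nu+\bar\q_\nu=\g_\nu^\C$. Lemma \ref{ideal} gives $[\p_\nu,\p_\nu]\subset\q_\nu$. Therefore
\[
[\p_\nu,\p_\nu]=[\p_\nu,[\p_\nu,\p_\nu]]\subset[\p_\nu,\q_\nu]\subset[\p_\nu,\q]+[\p_\nu,\ii^\C]\subset\q+\jj^\C .
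\]
All the other brackets in $\p$ lie in $\jj^\C$.

\smallskip
\emph{Step 3: $\fr w=\jj^\C\cap\q$ is an ideal of $\g^\C$.} It is certainly an ideal of $\p$. Consider the exact sequence of $\p$-modules
\[
0\to\jj^\C/\fr w\to\p/\q\to\p/(\q+\jj^\C)\to0 .
\]
The last module is trivial by Step 2, and $\p$ acts on the middle one with trace zero by Lemma \ref{Tits}(ii). So $\p$ acts with trace zero on $\jj^\C/\fr w$. The semisimple algebra $\g_s^\C$ acts with trace zero on $\jj^\C$. It follows that $\p\cap\g_s^\C$ annihilates the line $\Lambda^d\fr w\subset\Lambda^d\jj^\C$, where $d=\dim\fr w$.

A vector annihilated by a Borel subalgebra is a highest weight vector of weight zero, so it is annihilated by all of $\g_s^\C$. Hence $\g_s^\C$ preserves $\fr w$. So does $\ii^\C\subset\p$, and the claim follows.

\smallskip
\emph{Step 4: $\jj=0$.} By Step 3, $(\jj\cap\fl)^\C=\fr w\cap\bar{\fr w}$ is an ideal. Since the action is almost effective, $\jj\cap\fl=0$, and we regard $\jj$ as a subspace of $V=\g/\fl$.

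Every $Y\in\ii$ normalizes all the $\q_I$. So it normalizes $\fl$ and acts on $V$ by an endomorphism commuting with $\Q$. The images of these endomorphisms span $\jj$, which is therefore $\Q$-invariant. Moreover $[\fl,\ii]\subset\fl\cap\jj=0$. Thus the bracket induces a map
\[
\beta:V\times\ii\to\jj
\]
which commutes with $\Q$ in the first variable.

For regular $I$, the eigenspaces of $I$ in $\jj^\C$ are $\fr w$ and $\bar{\fr w}$, which are ideals. So $\ad(\g)|_\jj$ commutes with every regular $I$, hence with all of $\Q$. The restriction of $\beta$ to $V\times\jj$ therefore commutes with $\Q$ in both variables. By Lemma \ref{lin}(ii), $[\g,\jj]=0$.

In particular $[\g_s,[\g_s,\ii]]=0$, so $[\g_s,\ii]=0$ by complete reducibility. Let $X_\ii$ denote the $\ii$-component of $X\in\g$, and put
\[
\omega(X,Y)=[X,Y_\ii]=[X_\ii,Y_\ii].
\]
The first expression shows that $\omega$ factors through $V$, and commutes with $\Q$, in the first variable. The second shows that $\omega$ is skew, so the same holds in the second variable. By Lemma \ref{lin}(ii) again, $\omega=0$. Hence $\jj=[\ii,\ii]=0$.

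So $\ii$ is the center of $\g$, and the remaining assertions follow from Steps 1 and 2.
\end{proof}

\subsection{Proof of Theorem \ref{Main}, part (1)}\label{part1}
Fix a regular $I$, and $J\in\Q$ anticommuting with $I$. Write $C=C_I$. The group $C$ is connected and $\fc/\fl\cong\p_I/\q_I$ is abelian, so $[C,C]\subset L$. Hence $T=C/L$ is a connected abelian group. It satisfies \eqref{fin}, so it is a torus. Thus $\pi:M\to F$ is a principal $T$-bundle, its fibres are complex tori, and $M$ is compact.

Let $N=C_I\cap C_J$. The closed subgroup $N/L$ of $T$ acts on $M$ on the right. It commutes with $G$ and preserves $I$ and $J$. The group $N$ is the stabilizer of the tensor product of the top real exterior powers of $\q_I$ and $\q_J$. So $G/N$ is a compact orbit in a real projective space $\PP(W)$.

Take an Iwasawa decomposition $\g_s=\fk_s\oplus\fr v$, with $\fk_s$ maximal compact and $\fr v$ solvable. The algebra $\fr v$ is triangular on $W$, and by the real form of Borel's theorem it fixes a point of $G/N$. We recall the argument. Let $W_r$ be the smallest member of a $\fr v$-invariant complete flag such that $\PP(W_r)$ meets $G/N$. The intersection is a compact invariant subset of the affine space $\PP(W_r)\setminus\PP(W_{r-1})$. Along an orbit of a one-parameter subgroup in this set, the affine coordinates are bounded linear combinations of functions $t^me^{\mu t}$ with $\mu$ real. So they are constant.

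After a change of origin, the Lie algebra of $N$ thus contains $\fr v$ as well as the center $\ii$. Therefore $\g=\fk_s+(\fc_I\cap\fc_J)$. By Proposition \ref{red}, the algebra $\fk_s$ is semisimple, so the corresponding subgroup $K_s\subset G$ is compact. The compact connected group
\begin{equation}\label{K}
K=K_s\times(N/L)^o
\end{equation}
acts by automorphisms and has an open orbit. Hence it is transitive. Proposition \ref{cpt} applies to this group and to any other transitive compact connected group of automorphisms. \qed

\subsection{Proof of Theorem \ref{Main}, parts (2) and (3)}
We keep the notation of section \ref{part1}. Objects attached to a group $K$ carry the subscript $K$ where needed.

\begin{lemma}\label{same}
Let $K$ be a compact connected group acting transitively on $M$ by automorphisms and permuting the fibres of $\pi$. Then $\pi$ is also the Tits fibration of $(M,I)$ with respect to $K$.
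\end{lemma}
\begin{proof}
Let $\p'\subset\fk^\C$ be the isotropy algebra of the origin of $F$. It is parabolic and contains $\q_K$. Its elements restrict to holomorphic vector fields on the fibre, and these commute because the fibre is a complex torus. So $[\p',\p']\subset\q_K$, and hence $\p'\subset\p_K$. On the other hand $\p'$ contains a Cartan subalgebra, and $[\p_K,\p_K]\subset\q_K\subset\p'$. So $\p'=\p_K$.
\end{proof}

Apply the lemma to the group \eqref{K}. Suppose that some $\g_\nu$ is $\fr{so}(2n-1,1)$ with $n\geq4$. Then $\fk$ has an ideal $\fr{so}(2n-1)$, and the corresponding factor of $F$ is $SO(2n-1)/U(n-1)$. In the usual notation, the isotropy of $K$ has the root $\epsilon_2-\epsilon_3$. This is not orthogonal to the highest root $\epsilon_1+\epsilon_2$, contradicting \eqref{perp}. Together with Proposition \ref{red}, this proves (2).

Put $\fc_\nu=\fc\cap\g_\nu$. If $\g_\nu=\fr{sl}(n,\HH)$, then $\fc_\nu$ is the stabilizer of a complex line in $\HH^n$. Its derived algebra is $\fr{sl}(n-1,\HH)\ltimes\HH^{n-1}$, the stabilizer of a vector, which has codimension two in $\fc_\nu$. This derived algebra lies in $\fl$. In particular $\g$ is compact whenever $\fl=0$, as claimed in the introduction.

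Now let $G$ be semisimple. Let $k_\nu$ be the number of roots $\theta_j$ of $K$ that belong to $\fk_s\cap\g_\nu$, and let $d_\nu=\dim\fc_\nu/[\fc_\nu,\fc_\nu]$. For $\g_\nu=\fr{sl}(n,\HH)$ we have $k_\nu=1$ and $d_\nu=2$. For compact $\g_\nu$, the number $d_\nu$ counts the simple roots of $\g_\nu$ outside $R_k$. The extended Dynkin diagrams show that the passage from $R_{j-1}$ to $R_j$ removes two simple roots if the component of $\theta_j$ has type $A_r$ with $r\geq2$, and one simple root otherwise. So $d_\nu\leq2k_\nu$ in all cases.

The vectors $a_j,u_j\in\ft_K$ are linearly independent. Using Lemma \ref{same}, we obtain
\[
2k\leq\dim\ft_K=\dim\fc/\fl\leq\sum_\nu d_\nu\leq2k .
\]
So equality holds throughout. Hence $\fl=\bigoplus_\nu[\fc_\nu,\fc_\nu]$, and in a compact $\g_\nu$ every step has type $A_r$ with $r\ge2$. This means that $\g_\nu=\fr{su}(m)$ and $[\fc_\nu,\fc_\nu]=\fr{su}(m-2k_\nu)$, with $0<2k_\nu<m$. Part (3) follows. \qed

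\subsection{Proof of Theorem \ref{AutThm}, part (1)}
Let $G=\Aut(M,\Q)^o$. By the remark in section \ref{Jcon} we may assume that $I$ is regular for $G$. By Lemma \ref{same}, the groups $K$ and $G$ have the same Tits fibration. The letters $L,B,C$ now refer to $K$.

\emph{The center.} The $I$-holomorphic diffeomorphisms commuting with $K$ are the right translations by $C/L$. An element of $C$ multiplies $E_{\theta_j}$ by a scalar and fixes $JE_{\theta_j}\in\ft^\C$. So it commutes with $J$ only if it lies in $B$. Hence the centralizer of $K$ in $\Aut(M,\Q)$ is $A=B/L$.

The torus $T$ attached to $G$ in section \ref{part1} preserves $I$ and commutes with $K$, so $T\subset C/L$. The two tori have the same dimension, hence are equal. Therefore $A$ commutes with $G$, and the center of $\g$ is $\fr a\cong\fb/\fl$.

\emph{The semisimple part.} The algebras $[\fk,\fk]^\C\subset\g_s^\C$ both act effectively and transitively on $F$. By Theorem \ref{OW}(a), the simple ideals of each of them correspond bijectively to the simple ideals of $\fr{aut}(F)$. So we can index them in such a way that
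\[
\fk_\nu^\C\subset\g_\nu^\C\subset\fr{aut}(F_\nu).
\]
Thus $\g_\nu=\fk_\nu$ unless $(\fk_\nu,F_\nu)$ is one of the three exceptions. We saw above that the exception of type $B_{n-1}$ violates \eqref{perp}. So does the one of type $G_2$, where the isotropy has the long simple root, which is not orthogonal to the highest root.

There remains $\fk_\nu=\fr{sp}(n)$ with $F_\nu=\C\PP^{2n-1}$. This is exactly the case in which $\fk_\nu$ contains a single $\s_j$. Here $\dim\g_\nu\le\dim\fr{sl}(n,\HH)$. So it suffices to extend the action of $Sp(n)$ to an action of $SL(n,\HH)$ by automorphisms.

Passing to a finite cover of $K$, write $K=Sp(n)\times K'$. Then $L^o=Sp(n-1)\times L'$ and $K/L^o=S^{4n-1}\times K'/L'$. We regard $\HH^n$ as a right vector space, with first basis vector $v_0$, and we take the origin of $S^{4n-1}$ at $v_0$. The vector $u=u_j$ lies in $\fk'$. For $x\in SL(n,\HH)$ put
\[
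x\cdot(v,\,yL')=\Big(\frac{xv}{|xv|},\ y\exp\big(-\log|xv|\;u\big)L'\Big).
\]
This is an action, which extends that of $Sp(n)$ and commutes with $K'$. It also commutes with the right action of $B/L^o$, which is by $\pm1$ on the sphere. So it descends to $M$.

We may take $a_j,b_j,c_j$ to be the diagonal matrices with first entry $\mathbf i,\mathbf j,\mathbf k$ and the other entries zero. Identify $\R u\oplus\s_j\oplus\f_j$ with $\HH^n$ by sending $u$ to $-v_0$ and $X\in\s_j\oplus\f_j$ to $Xv_0$. From the definitions in section \ref{Jcon}, $I$ and $J$ become the right multiplications by $-\mathbf i$ and $-\mathbf j$. The tangent space at the origin is $\HH^n\oplus\m'$, where $\m'\subset\fk'$ is the sum of the other summands of the construction. The vector field of any $X\in\fr{sl}(n,\HH)$ has the value $Xv_0\in\HH^n$ at the origin.

Let $(x,y)\in SL(n,\HH)\times K'$ fix the origin of $K/L^o$. Then $xv_0=e^tv_0$ for some $t\in\R$, and $y\in\exp(tu)L'\subset B$. The isotropy representation is induced by the adjoint one. So $(x,y)$ acts on $\HH^n$ by $e^{-t}x$ and on $\m'$ by $\Ad(y)$, and both maps commute with $I$ and $J$. Since the subgroup $K$ is transitive and preserves $\Q$, the whole group $SL(n,\HH)\times K'$ preserves $\Q$. \qed

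\subsection{Proof of Theorem \ref{AutThm}, part (2)}
By Theorem \ref{Main} and section \ref{Jcon}, every compact homogeneous hypercomplex manifold comes from a Joyce datum. Apart from the datum, the construction depends only on the phases of the vectors $E_\theta$, $\theta\in\Theta$. The roots in $\Theta$ are linearly independent. So two choices of phases differ by an element of the maximal torus, and right translation by this element carries one structure to the other. Hence equivalent data give isomorphic manifolds.

Conversely, let $f:M\to M'$ be an isomorphism between the spaces defined by two data. By part (1), the images of $S\times A^o$ and $S'\times A'^o$ are maximal compact subgroups of the identity components of the automorphism groups. Maximal compact subgroups are conjugate. After composing $f$ with an automorphism, we may therefore assume that it intertwines these two subgroups and maps the origin $o$ to the origin.

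Then $f$ induces an isomorphism $S\to S'$, and an isomorphism $A\to A'$ between the centralizers of the two subgroups. It respects the Tits fibrations of $I$. Composing with an element of $[C',C']$, which fixes the origin, we may assume that it also matches the maximal tori and the orderings. The rest of the datum is now determined by the geometry:
\[
\Theta=\{\alpha\in R_\n^+:JE_\alpha\in\ft^\C\},\qquad u_\theta=-I(iH_\theta),\qquad\tilde\ft=\ft\cap J\ft,
\]
and $x\cdot o=o\cdot\rho(x)$ for $x\in B_S$. So the two data are equivalent. \qed

\smallskip
In particular, for fixed $S,\Theta,A,\rho$ with $\dim A=k+4d$, the isomorphism classes form the quotient of $GL(k+4d,\R)/GL(d,\HH)$ by a countable group.

\subsection{Proof of Proposition \ref{natred}}
Write $M=K/L$ as a Joyce space, and put $\m_1=\bigoplus_j(\s_j\oplus\f_j)$. Define a scalar product $g$ on $\m=\z\oplus\m_1$ as follows. It equals $\langle\,,\rangle$ on $\m_1$ and is hyper-Hermitian on $\tilde\ft$. The spaces $\m_1,\R u_1,\dots,\R u_k,\tilde\ft$ are mutually orthogonal, and $g(u_j,u_j)=\langle a_j,a_j\rangle$. Then $g$ is hyper-Hermitian and $\Ad(B)$-invariant. Write $g(X,Y)=\langle X,PY\rangle$, so that $P$ preserves $\z$ and is the identity on $\m_1$.

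Let $K\times A^o$ act on $M$ by $(x,a)\cdot p=xpa^{-1}$. By Theorem \ref{AutThm}, its image is a maximal compact subgroup of $\Aut(M,\Q)^o$. The tangent vector at the origin defined by $(X,Z)\in\fk\oplus\z$ is $X_\m-Z$. So the vectors $\widetilde X=(PX,PX-X)$, $X\in\m$, form an invariant complement of the isotropy algebra, and $\widetilde X$ defines the tangent vector $X$. We have $[\widetilde X,\widetilde Y]=([PX,PY],0)$, and
\[
g([PX,PY]_\m,Z)=\langle[PX,PY],PZ\rangle
\]
is totally skew in $X,Y,Z\in\m$. This is the condition of natural reductivity. \qed

\subsection{On the hypotheses of Theorem \ref{Main}}\label{sharp}
We close with three examples. In the last two the Obata connection is the standard flat one. So the elements of $\Aut(M,\Q)^o$ lift to quaternionic linear maps that commute with the deck transformations.

(a) Some nonabelian nilpotent Lie groups have lattices and carry left invariant hypercomplex structures \cite{DF}. The groups themselves show that \eqref{fin} cannot be dropped. Their compact quotients have nonabelian fundamental group, so local homogeneity is not enough.

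(b) Let $M$ be the quotient of $\HH^2\setminus\{0\}$ by the group generated by ${\rm diag}(2,3)$. The group $\HH^*\times\HH^*$ acts by automorphisms with a dense open orbit. But $\Aut(M,\Q)^o$ preserves the images of the two axes. So an open orbit is not enough.

(c) Give $\HH^*$ the structure defined by left multiplication by $\mathbf i$ and $\mathbf j$. Let $M$ be its quotient by right multiplication by the powers of a nonreal quaternion $q$ with $|q|\ne1$. Left multiplications act transitively on $M$ and permute the elements of $\Q$. However, $\Aut(M,\Q)$ has dimension two, the dimension of the centralizer of $q$. So it is not enough that $G$ preserve the sphere $\Q$ as a set.

\begin{thebibliography}{99}
\bibitem{Ak} {\sc D. Akhiezer}, Lie Group Actions in Complex Analysis, Aspects of Mathematics E27, Vieweg (1995).

\bibitem{BGP} {\sc L. Bedulli, A. Gori, F. Podest\`a}, {\em Homogeneous hyper-complex structures and the Joyce's construction}, Differential Geom. Appl. {\bf 29} (2011), 547--554; arXiv:1004.5238.

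\bibitem{BM} {\sc L. Bedulli, L. Marcocci}, {\em On homogeneous HKT manifolds and the Einstein condition}, arXiv:2604.22404 (2026).

\bibitem{BR} {\sc A. Borel, R. Remmert}, {\em \"Uber kompakte homogene K\"ahlersche Mannigfaltigkeiten}, Math. Ann. {\bf 145} (1962), 429--439.

\bibitem{DZ} {\sc J.E. D'Atri, W. Ziller}, {\em Naturally reductive metrics and Einstein metrics on compact Lie groups}, Mem. Amer. Math. Soc. {\bf 18} (1979), no. 215.

\bibitem{DT1} {\sc G. Dimitrov, V. Tsanov}, {\em Homogeneous hypercomplex structures I -- the compact Lie groups}, Transform. Groups {\bf 21} (2016), 725--762.

\bibitem{DT2} {\sc G. Dimitrov, V. Tsanov}, {\em Homogeneous hypercomplex structures II -- coset spaces of compact Lie groups}, arXiv:1204.5222 (2012).

\bibitem{DF} {\sc I. Dotti, A. Fino}, {\em Abelian hypercomplex 8-dimensional nilmanifolds}, Ann. Global Anal. Geom. {\bf 18} (2000), 47--59.

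\bibitem{Joyce} {\sc D. Joyce}, {\em Compact hypercomplex and quaternionic manifolds}, J. Differential Geom. {\bf 35} (1992), 743--761.

\bibitem{Ob} {\sc M. Obata}, {\em Affine connections on manifolds with almost complex, quaternion or Hermitian structure}, Japan. J. Math. {\bf 26} (1956), 43--77.

\bibitem{On} {\sc A.L. Onishchik}, {\em Inclusion relations among transitive compact transformation groups}, Trudy Moskov. Mat. Ob\v s\v c. {\bf 11} (1962), 199--242.

\bibitem{PP} {\sc H. Pedersen, Y.-S. Poon}, {\em Inhomogeneous hypercomplex structures on homogeneous manifolds}, J. Reine Angew. Math. {\bf 516} (1999), 159--181.

\bibitem{Ra} {\sc M.S. Raghunathan}, Discrete Subgroups of Lie Groups, Springer (1972).

\bibitem{SSTV} {\sc Ph. Spindel, A. Sevrin, W. Troost, A. Van Proeyen}, {\em Extended supersymmetric $\sigma$-models on group manifolds}, Nucl. Phys. B {\bf 308} (1988), 662--698.

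\bibitem{Ti} {\sc J. Tits}, {\em Espaces homog\`enes complexes compacts}, Comment. Math. Helv. {\bf 37} (1962), 111--120.

\bibitem{Wa} {\sc H.-C. Wang}, {\em Closed manifolds with homogeneous complex structure}, Amer. J. Math. {\bf 76} (1954), 1--32.

\bibitem{Wo} {\sc J.A. Wolf}, {\em Real groups transitive on complex flag manifolds}, Proc. Amer. Math. Soc. {\bf 129} (2001), 2483--2487.

\bibitem{Zi} {\sc R.J. Zimmer}, Ergodic Theory and Semisimple Groups, Birkh\"auser (1984).
\end{thebibliography}
\end{document}
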